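\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}

\title{Beyond the Support Grid: Optimal Joint-Support Regret\\ for Profit Maximization in Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an intermediary who repeatedly posts prices to $d$ agents and learns only whether all of them accept. If valuations are i.i.d.\ and each agent has at most $K$ possible values, regret $\tO(\sqrt{K^dT})$ is known, and it is optimal for $K\le T^{1/(3d)}$. We improve this guarantee in three ways, for every constant $d\ge2$. First, if there are at most $n$ valuation profiles, regret $\tO(\sqrt{nK^{d-2}T})$ is achievable. This is at most $\tO(\sqrt{n^{d-1}T})$, and we prove that the exponent $d-1$ is optimal. For two agents we obtain the minimax rate $\widetilde\Theta(\min\{\sqrt{nT},T^{2/3}\})$ over the whole range of $n$. Second, even with no restriction on the joint support, we beat $\sqrt{K^dT}$ by a polynomial factor as soon as $K$ is polynomially larger than $T^{1/(3d)}$. Third, all our bounds hold for adversarial valuations. A single algorithm attains them without knowing $n$ or $K$.
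\end{abstract}

\section{Introduction}

In multilateral trade, an intermediary names a price for each of $d$ buyers and sellers. The transaction goes through if everybody agrees, and the intermediary then keeps the difference between what it collects and what it pays. Over $T$ rounds it sees only which transactions go through, and it competes with the best fixed price vector.

\citet{BCLM} analyze this problem for i.i.d.\ valuations in which every agent has at most $K$ unknown values. These values span a grid of at most $K^d$ candidate actions. Their normalized zooming algorithm has regret $O(\sqrt{K^dT}\log T)$, essentially that of a bandit algorithm which knows the grid. They also prove a lower bound of order $\min\{\sqrt{K^dT},T^{2/3}\}$. For unrestricted supports, the rate for two agents has since been shown to be $\widetilde\Theta(T^{2/3})$ \citep{CLMopt,BDFL}. For arbitrary $d$, regret $\tO(T^{3/4})$ is known \citep{CLMsample}.

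The size of the grid can greatly overstate the complexity of a market. When agents are correlated, the number $n$ of valuation profiles that actually occur can be anywhere between $K$ and $K^d$. In terms of $n$, the bound above reads $\tO(\sqrt{n^dT})$, although the distribution has only $O(n)$ parameters. This paper determines the right power of $n$. It also shows that the grid bound stops being optimal exactly where the known lower bound stops matching it.

\subsection{Our Contributions}

We use the abstract model of \citet{BCLM}, recalled in Section~\ref{sec:prelim}, but let an oblivious adversary choose the valuations. Let $\theta=2^{1-d}$ and define
\[
M(n,K)=\min\bigl\{\,nK^{d-2},\ n^{\theta/d}K^{d-\theta}\,\bigr\}\quad(d\ge2),\qquad M(n,K)=n\quad(d=1).
\]
Since $n\le K^d$, we always have $M(n,K)\le K^d$. Our main result, Theorem~\ref{thm:main}, gives regret $\tO(\sqrt{M(n,K)T})$. It also allows $n$ to be replaced by any $N\ge1$ at an extra cost of $T/N$.

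\paragraph{The Joint Support}
For $d\ge2$ the regret is $\tO(\sqrt{nK^{d-2}T})$, and hence $\tO(\sqrt{n^{d-1}T})$. For two agents this replaces $K^2$ by $n$, which can be as small as $K$.

\paragraph{Beyond the Threshold $T^{1/(3d)}$}
Write $K^d=\Lambda T^{1/3}$ with $\Lambda\ge1$, so that $\sqrt{K^dT}=T^{2/3}\Lambda^{1/2}$. For every $n$ we obtain regret $\tO(T^{2/3}\Lambda^{1/2-\gamma_d})$ with an explicit $\gamma_d>0$. We also obtain $\tO(K^{(d-2)/3}T^{2/3})$. With three agents, for instance, we improve on $\min\{\sqrt{K^3T},T^{3/4}\}$ throughout $T^{1/9}<K<T^{1/4}$.

\paragraph{Few Tests Suffice}
We do not estimate the reward of every plausible grid point. Instead, we construct a \emph{certificate}: a set of $\tO(M(n,K))$ actions on which any more profitable distribution must visibly differ from the learner's current prediction. The construction relies on boxes that are probably empty. If the prediction puts substantial mass in such a box, a corner of the box is informative about the support, and we play that corner instead.

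\paragraph{A Tight Lower Bound}
For $d\ge2$, every algorithm has regret $\Omega(\min\{\sqrt{n^{d-1}T},T^{2/3}\})$ on some i.i.d.\ instance with $n$ profiles (Theorem~\ref{thm:lower}). Thus the minimax rate is $\widetilde\Theta(\sqrt{n^{d-1}T})$ whenever $n^{d-1}\le T^{1/3}$. In particular, $\sqrt{nT}$ is attainable with two agents and not with three.

\paragraph{What We Do Not Prove}
For $d\ge3$ and large supports, our upper and lower bounds do not match, and we do not determine the minimax exponent. Our algorithm comes from the minimax theorem and is not computationally efficient. Its logarithmic factors are larger than those of normalized zooming.

\subsection{Related Work}

Pricing with finitely many unknown valuations was introduced by \citet{CCP}, who also raised the adversarial version. The optimal stochastic rate for one buyer is due to \citet{B25} and \citet{L25}. The closest work to ours is \citet{BCLM}. Our Lemma~\ref{lem:grid} adapts their idea of normalizing suboptimality by the probability of trade.

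For two agents and unrestricted supports, \citet{CLMbreak} obtained regret $\tO(T^{7/10})$. The optimal $\tO(T^{2/3})$ is due to \citet{CLMopt} in the stochastic case and to \citet{BDFL} also in the adversarial case. Our theorem recovers that rate, which is not new. Both of the latter papers estimate CDF differences along a binary tree using only near-optimal prices, and \citet{BDFL} choose representatives by maximizing a reference profit. Lemma~\ref{lem:slices} is of the same kind. Their partitions have size of order $1/\eta$ at precision $\eta$, whereas ours must scale with the support. The observation that few disjoint boxes can carry substantial mass underlies \citet{CLMsample}.

We pass from Bayesian to adversarial regret by combining the information-theoretic analysis of \citet{RV} with minimax duality, following \citet{BDKP} and \citet{LS}. \citet{BDFL} also use an information-based minimax argument.

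\section{Preliminaries}\label{sec:prelim}

An adversary fixes $v=(v_1,\dots,v_T)$ with $v_t\in[0,1]^d$ and $T\ge2$. In round $t$ the learner picks $x_t\in[0,1]^d$, sees $Z_t=\1\{v_t\preceq x_t\}$, and earns $g(x_t)Z_t$. Here $\preceq$ is the coordinatewise order. The margin $g(x)=\beta-\langle\alpha,x\rangle$ is known, has $\alpha\in(0,1]^d$, and takes values in $[-1,1]$. The regret is
\[
\Reg_T(v)=\sup_x\sum_{t=1}^Tg(x)\1\{v_t\preceq x\}-\E\sum_{t=1}^Tg(x_t)Z_t .
\]
We write $n$ for the number of distinct vectors in $v$, and $K$ for the largest number of distinct values in one coordinate. For i.i.d.\ valuations, the pseudo-regret is at most $\E\,\Reg_T(v)$, so our upper bounds apply with $n$ and $K$ the joint and marginal support sizes.

Constants may depend on $d$. The symbols $\tO$ and $\tOm$ also hide a power of $\log T$ whose exponent depends only on $d$.

\paragraph{A Special Case: Multilateral Trade}
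For a seller, let the coordinates of $x_t$ and $v_t$ be the offer and the value. For a buyer, let them be one minus the price and one minus the value. With $b$ buyers, the profit divided by $d$ corresponds to $g(x)=(b-\sum_ix_i)/d$.

\paragraph{Discretization}
If $\beta<0$, always playing $\mathbf0$ has zero regret, so assume $\beta\ge0$. Let $Q$ be the power of two in $[T,2T)$, and set
\[
L=1+\log_2Q,\qquad \G=\{0,1/Q,\dots,1\}^d.
\]
The learner plays only in $\G$. Given any $x$, round it up to $x^+\in\G$. Since $\sum_i\alpha_i\le2$, this lowers $g$ by at most $2/Q$. If $g(x^+)\ge0$, then $x^+$ earns at least as much as $x$ in each round, up to $2/Q$. Otherwise the same is true of $\mathbf0$. At an additive cost of $2$, we therefore compete with a best action $x^\star\in\G$ in hindsight, with ties broken by a fixed rule.

Rounding the valuations up to $\G$ changes no feedback and increases neither $n$ nor $K$. From now on, $v\in\G^T$.

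\section{Why Is Elimination Not Enough?}

A small joint support need not make most grid points suboptimal. Take $g(x)=1-\frac1d\sum_ix_i$, an integer $m$, and a small $r>0$. Put mass $1/2$ at $\mathbf0$, mass $r/(2dm)$ at each point $(jr/m)e_i$ with $i\le d$ and $1\le j\le m$, and the remainder at $\1$. There are only $dm+2$ profiles.

A grid point in $[0,r]^d$ with coordinate average $s$ has expected reward $(1-s)(1+s)/2$. All $(m+1)^d$ of these points are therefore within $r^2/2$ of the optimum. At any coarser precision none of them can be discarded, so the learner has to infer the rewards of most of them from the rewards of a few.

\section{Certificates and the Support}\label{sec:cert}

This section is deterministic. Fix a distribution $\nu$ on $\G$ with CDF $F$, and a precision $\eta\in[1/Q,1]$. Define
\[
\mu^\star=\max_{y\in\G}g(y)F(y)\ge0,\qquad
\Gamma(y)=\mu^\star-g(y)F(y)+\eta\in[\eta,3],\qquad \sigma=2^{-d-8}L^{-2}.
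\]
For another distribution $\nu'$ on $\G$ with CDF $F'$, write $h=F'-F$. We call $\nu'$ an \emph{improvement} if $\max_{\G}gF'\ge\mu^\star+\eta$.

A \emph{box} is a set $R=\prod_{i\in I}(a_i,b_i]\times\prod_{i\notin I}[0,b_i]$ with grid endpoints and $I\ne\emptyset$. Its $2^{|I|}$ \emph{corners} arise from $b$ by replacing $b_i$ with $a_i$ for some of the indices $i\in I$. The mass of $R$ is the alternating sum of the CDF over its corners. We say that $R$ is \emph{light} if
\[
\nu(R)\le\sigma\sum_{y\text{ corner of }R}\Gamma(y).
\]

\begin{definition}\label{def:sparse}
Let $1\le k\le N$. The distribution $\nu$ is \emph{$(N,k)$-sparse} if there are a measure $W$ on $\G$ of mass at most $N/\sigma$, and measures $W_1,\dots,W_d$ on $\{0,1/Q,\dots,1\}$ of mass at most $k/\sigma$ each, with the following property. A box $R$ is light whenever $W(R)\le1/2$, and also whenever $W_i((a_i,b_i])\le1/2$ for some $i\in I$.
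\end{definition}

Assume sparsity for the rest of the section. The three lemmas below are proved in Appendix~\ref{app:omitted}. The first shows that every improvement is visible on one fixed product set.

\begin{lemma}\label{lem:grid}
There is a set $A=A_1\times\dots\times A_d\subseteq\G$ with $|A_i|=\tO(k)$ such that, for every improvement, some $y\in A$ satisfies $h(y)\ge\Gamma(y)/2$.
\end{lemma}

Next we discard most of $A$. For $\lambda\ge\eta$, let $X_\lambda=\{y\in A:\Gamma(y)\le\lambda\}$. We say that $Y\subseteq\G$ \emph{controls} $X_\lambda$ if $\Gamma\le3L\lambda$ on $Y$ and, for every distribution $\nu'$ and every $y\in X_\lambda$,
\begin{equation}\label{eq:control}
h(y)\le\frac\lambda8+(2L+2^d)\max_{y'\in Y}|h(y')| ,
\end{equation}
where an empty maximum is zero. There are two constructions. One works inside two-dimensional slices, and the other inside small cubes.

\begin{lemma}\label{lem:slices}
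If $d\ge2$, some set of size $\tO(Nk^{d-2})$ controls $X_\lambda$.
\end{lemma}

\begin{lemma}\label{lem:cubes}
Some set of size $\tO(N^{\theta/d}k^{d-\theta})$ controls $X_\lambda$.
\end{lemma}

\begin{proposition}\label{prop:cert}
There is a set $Y\subseteq\G$ of size $\tO(M(N,k))$ such that, for every improvement, some $y\in Y$ satisfies $|h(y)|\ge\Gamma(y)/\bigl(24L(2L+2^d)\bigr)$.
\end{proposition}

\begin{proof}
Let $\lambda$ range over $\eta,2\eta,4\eta,\dots$, up to the first value that is at least $3$. Let $Y_\lambda$ be a smallest set controlling $X_\lambda$, and let $Y$ be the union of these $O(L)$ sets. Lemmas~\ref{lem:slices} and~\ref{lem:cubes} bound its size.

Given an improvement, take $y$ from Lemma~\ref{lem:grid} and the smallest $\lambda\ge\Gamma(y)$. Then $h(y)>\lambda/4$. By \eqref{eq:control}, some $y'\in Y_\lambda$ has $|h(y')|\ge\lambda/(8(2L+2^d))$. Finally, $\Gamma(y')\le3L\lambda$.
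\end{proof}

\section{Algorithm Description}\label{sec:alg}

We describe a policy for a known prior on $v\in\G^T$. The prior is removed in Section~\ref{sec:guarantees}.

\paragraph{Types and Parameters}
The \emph{type} $\tau(v)=(\hat n,\hat K)$ of a sequence is $(n,K)$ with both entries rounded up to powers of two. There are at most $L^2$ types. For a type $\tau$, consider the following choices of $(N,k,\varepsilon)$:
\[
\text{(A)}\ \ (\hat n,\hat K,1/Q);\qquad\qquad
\text{(B)}\ \ (N,\min\{\hat K,N\},1/N)\ \text{ for }N\in\{1,\dots,\hat n\}.
\]
Fix a choice that minimizes
\[
B_\tau=\varepsilon T+\sqrt{M_\tau T},\qquad\text{where }M_\tau=M(N,k).
\]
Every choice has $k\le N\le k^d$, and therefore $M_\tau\ge N$.

\paragraph{Support Variables}
Define a function $S_\tau$ of the sequence $v$. It equals a special symbol if $\tau(v)\ne\tau$. If $\tau(v)=\tau$, then:
\begin{itemize}
\item under (A), $S_\tau$ is the set of vectors occurring in $v$;
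\item under (B) with $k=\hat K$, $S_\tau$ lists, for each coordinate, the set of values occurring in it;
\item under (B) with $k<\hat K$, $S_\tau$ is a constant.
\end{itemize}
In every case, the logarithm of the number of possible values of $S_\tau$ is $O(NL)=\tO(M_\tau)$.

\paragraph{One Round}
All probabilities in this paragraph are conditional on the history before round $t$. Let $\tau$ be a most likely type, so that $\Pr(\tau(v)=\tau)\ge L^{-2}$, and write $S=S_\tau$. Let $\nu$ be the law of $v_t$, with CDF $F$. For a function $U$ of $v$, let $F_U(y)=\Pr(v_t\preceq y\mid U)$. Write $F_x$ for the CDF of $v_t$ given $x^\star=x$, and set
\[
u(x)=g(x)F_x(x)-\mu^\star\le1.
\]
Among the at most $L$ numbers $\varepsilon,2\varepsilon,4\varepsilon,\dots$ in $(0,1]$, choose the $\eta$ that maximizes $p\eta$, where $p=\Pr(u(x^\star)\ge\eta)$. Define $\Gamma$ using this $\eta$. An action $y\in\G$ is \emph{revealing} if
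\[
\sd\bigl(F_S(y)\bigr)>\frac{\sigma\,\Gamma(y)}{2L},
\]
where $\sd$ denotes standard deviation.

\begin{lemma}\label{lem:dichotomy}
If no action is revealing, then $\nu$ is $(N,k)$-sparse.
\end{lemma}

The proof is in Appendix~\ref{app:omitted}. The policy draws $x_t$ from a distribution $\pi$ defined as follows.
\begin{enumerate}
\item If a revealing action $y$ exists, give one such action probability $p\eta/\Gamma(y)$.
\item Otherwise, let $Y$ be the set from Proposition~\ref{prop:cert}. If $u(x)\ge\eta$, then $F_x$ is the CDF of an improvement, so we can assign to $x$ a point $y(x)\in Y$ as in the proposition. Let $p_y=\Pr(u(x^\star)\ge\eta,\ y(x^\star)=y)$, and give each $y\in Y$ probability $p_y\eta/\Gamma(y)$.
\item In either case, put the remaining probability on a maximizer of $gF$.
\end{enumerate}
Since $\Gamma\ge\eta$, the first two steps use probability at most $p\le1$.

\section{Algorithm Guarantees}\label{sec:guarantees}

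We first bound the regret of one round by the information it yields. We then sum over rounds, one type at a time.

\paragraph{Regret and Information}
Still conditionally on the history, define
\[
r_t=\E\bigl[g(x^\star)\1\{v_t\preceq x^\star\}-g(x_t)Z_t\bigr],\qquad
\I_t(U)=\sum_y\pi(y)\Var\bigl(F_U(y)\bigr).
\]

\begin{lemma}\label{lem:round}
It holds that $r_t\le\varepsilon+\tO\bigl(\sqrt{M_\tau\,\I_t(x^\star)+\I_t(S_\tau)}\bigr)$.
\end{lemma}

\begin{proof}
The action $x_t$ is conditionally independent of $v$, so
\[
r_t=\E\,u(x^\star)+\sum_y\pi(y)\bigl(\mu^\star-g(y)F(y)\bigr).
\]
The last sum is at most $p\eta$ by construction. Also, $u\le\varepsilon+\sum_{\eta'}\eta'\1\{u\ge\eta'\}$, where $\eta'$ runs over the candidate precisions. Hence $r_t\le\varepsilon+(L+1)p\eta$, and it remains to bound $p\eta$ when $p>0$.

In Step~1, we have $\I_t(S_\tau)\ge\tOm(p\eta\,\Gamma(y))\ge\tOm(p^2\eta^2)$. In Step~2, we have $\Var(F_{x^\star}(y))\ge p_y\,\tOm(\Gamma(y)^2)$ for each $y\in Y$. By the Cauchy--Schwarz inequality,
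\[
\I_t(x^\star)\ge\tOm\Bigl(\sum_{y\in Y}p_y^2\,\eta\,\Gamma(y)\Bigr)\ge\tOm\Bigl(\frac{p^2\eta^2}{|Y|}\Bigr)\ge\tOm\Bigl(\frac{p^2\eta^2}{M_\tau}\Bigr).\qedhere
\]
\end{proof}

\paragraph{Regret Guarantee}
We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an algorithm, depending only on $d$, $T$ and $g$, such that every sequence $v$ with at most $n$ distinct vectors and at most $K$ distinct values per coordinate satisfies
\[
\Reg_T(v)=\tO\Bigl(\min\Bigl\{\sqrt{M(n,K)\,T},\ \ \inf_{N\ge1}\Bigl[\frac TN+\sqrt{M(N,\min\{K,N\})\,T}\Bigr]\Bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
Fix a prior and run the policy of Section~\ref{sec:alg}. For a type $\tau$, let $\mathcal T_\tau$ be the set of rounds in which the policy selects $\tau$, and let $q_\tau=\Pr(\mathcal T_\tau\ne\emptyset)$. The first round of $\mathcal T_\tau$ is determined by the history preceding it, and given that history, $\tau$ has probability at least $L^{-2}$. Thus
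\begin{equation}\label{eq:q}
q_\tau\le L^2\Pr(\tau(v)=\tau).
\end{equation}

By Pinsker's inequality, $2\I_t(U)$ is at most the mutual information between $U$ and $(x_t,Z_t)$ given the realized history. Condition on the history preceding the first round of $\mathcal T_\tau$. By the chain rule, the expected sum of these mutual informations over all remaining rounds is at most the logarithm of the number of values of $U$. Taking $U=x^\star$ and $U=S_\tau$ gives
\[
\E\sum_{t\in\mathcal T_\tau}\bigl(M_\tau\,\I_t(x^\star)+\I_t(S_\tau)\bigr)\le q_\tau\,\tO(M_\tau).
\]
Moreover, $\E|\mathcal T_\tau|\le q_\tau T$. Lemma~\ref{lem:round} and the Cauchy--Schwarz inequality now yield $\E\sum_{t\in\mathcal T_\tau}r_t\le q_\tau\,\tO(B_\tau)$. Sum over types, use \eqref{eq:q}, and add the discretization cost. We obtain
\[
\E\bigl[\Reg_T(v)-C\,B_{\tau(v)}\bigr]\le0
\]
for a factor $C=\tO(1)$ that does not depend on the prior.

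Consider the zero-sum game with payoff $\Reg_T(v)-CB_{\tau(v)}$, in which the adversary picks $v\in\G^T$ and the learner picks a deterministic policy with actions in $\G$. The game is finite, and we have shown that its value is at most zero. By von Neumann's minimax theorem, one randomized algorithm satisfies $\Reg_T(v)\le CB_{\tau(v)}$ for every $v$.

It remains to bound $B_{\tau(v)}$. The function $M$ is nondecreasing and changes by at most a constant factor when its arguments double. Choice (A) gives the first bound of the theorem. Choice (B) with $\lceil N\rceil$ gives the second for $N\le\hat n$. For $N>\hat n$, the second bound is implied by the first, applied with the exact values of $n$ and $K$.
\end{proof}

\begin{corollary}\label{cor:main}
For $d\ge2$, the same algorithm satisfies all of the following.
\begin{enumerate}
\item $\Reg_T=\tO(\sqrt{nK^{d-2}T})$, and in particular $\Reg_T=\tO(\sqrt{n^{d-1}T})$.
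\item $\Reg_T=\tO(K^{(d-2)/3}T^{2/3})$. For $d=2$, therefore, $\Reg_T=\tO(\min\{\sqrt{nT},T^{2/3}\})$.
\item If $K^d=\Lambda T^{1/3}$ with $\Lambda\ge1$, then
\[
\Reg_T=\tO\bigl(\Lambda^{-\gamma_d}\sqrt{K^dT}\bigr),\qquad\text{where }\gamma_d=\frac{3c}{4+2c}\text{ and }c=\frac{2^{1-d}}{d}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim holds because no coordinate takes more than $n$ values. For the second, take $N=(T/K^{d-2})^{1/3}$. For the third, take $N=(T/K^{d-\theta})^{1/(2+c)}$. Then
\[
\sqrt{N^cK^{d-\theta}T}=T/N=T^{2/3}\Lambda^{(1-c)/(2+c)}=T^{2/3}\Lambda^{1/2-\gamma_d}.
\]
If either choice of $N$ is below $1$, the claimed bound exceeds $T$ and is trivial.
\end{proof}

\section{A Tight Lower Bound}

The power of $n$ in Corollary~\ref{cor:main} cannot be reduced, even for i.i.d.\ valuations.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $g(x)=1-\frac1d\sum_ix_i$, which is the market with $d$ buyers and no sellers. There is $\kappa_d>0$ such that, for all $n\ge8d$, all $T$ and every algorithm, some distribution supported on at most $n$ points yields pseudo-regret at least
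\[
\kappa_d\min\bigl\{\sqrt{n^{d-1}T},\ T^{2/3}\bigr\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For $d=2$ the theorem follows from \citet{BCLM}. Their instances spend one support point on each hidden candidate, so $d\ge3$ needs a different construction.

We place $m$ atoms on each coordinate axis. The probability of trade at a grid point is then proportional to the sum of its coordinates, and the optimal actions are the $\Theta(m^{d-1})$ grid points on a hyperplane. No two of them are comparable, so an extra atom at one is invisible at all the others. An action above the hyperplane tests many candidates at once, but its suboptimality outweighs the saving.

\begin{thebibliography}{99}
\bibitem[Bacchiocchi et~al.(2025)]{B25} F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti. Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. \emph{EC}, 2025.
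\bibitem[Bacchiocchi et~al.(2026)]{BCLM} F.~Bacchiocchi, M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Support-dependent regret rates for profit maximization in multilateral trade. arXiv:2610.08611, 2026.
\bibitem[Br\"ustle et~al.(2026)]{BDFL} J.~Br\"ustle, S.~Di~Gregorio, F.~Fusco, and S.~Leonardi. Regret bounds for profit maximization in bilateral trade: Learning the best posted-price mechanism. arXiv:2611.08173, 2026.
\bibitem[Bubeck et~al.(2015)]{BDKP} S.~Bubeck, O.~Dekel, T.~Koren, and Y.~Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. \emph{COLT}, 2015.
\bibitem[Castiglioni et~al.(2026a)]{CLMsample} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026.
\bibitem[Castiglioni et~al.(2026b)]{CLMbreak} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Breaking the $T^{3/4}$ barrier for regret minimization with bi-dimensional CDFs. arXiv:2607.20258, 2026.
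\bibitem[Castiglioni et~al.(2026c)]{CLMopt} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026.
\bibitem[Cesa-Bianchi et~al.(2019)]{CCP} N.~Cesa-Bianchi, T.~Cesari, and V.~Perchet. Dynamic pricing with finitely many unknown valuations. \emph{ALT}, 2019.
\bibitem[Erd\H{o}s(1964)]{Erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel Journal of Mathematics}, 2:183--190, 1964.
\bibitem[Lattimore and Szepesv\'ari(2019)]{LS} T.~Lattimore and C.~Szepesv\'ari. An information-theoretic approach to minimax regret in partial monitoring. \emph{COLT}, 2019.
\bibitem[Lykouris et~al.(2025)]{L25} T.~Lykouris et al. Contextual dynamic pricing with heterogeneous buyers. arXiv:2512.09513, 2025.
\bibitem[Russo and Van~Roy(2016)]{RV} D.~Russo and B.~Van~Roy. An information-theoretic analysis of Thompson sampling. \emph{JMLR}, 17, 2016.
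\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Consider the scales $\delta=1,\frac12,\frac14,\dots$, down to the first one that is at most $\eta/(2d)$. There are $O(L)$ of them. Let $\ell_i(\delta)$ be the largest power of two $\ell\in[1/Q,1]$ with $\alpha_i\ell\le\delta$, or $1/Q$ if there is none. Then $\ell_i(1)=1$, the ratio $\ell_i(\delta)/\ell_i(\delta/2)$ is $1$ or $2$, and $\alpha_i\ell_i(\delta)>\delta/2$ whenever $\ell_i(\delta)<1$.

\emph{The set $A$.} Let $D_i(\delta)$ consist of the multiples $c\in[0,1]$ of $\ell_i(\delta)$ such that
\[
c<8d\,\ell_i(\delta)\qquad\text{or}\qquad W_i\bigl((c-8d\,\ell_i(\delta),c]\bigr)>1/2.
\]
Each point lies in at most $8d$ of these intervals, so $|D_i(\delta)|\le8d+16dk/\sigma$. Let $A_i$ contain $0$, $1$, and the numbers $c$ and $\max\{0,c-\ell_i(\delta/2)\}$ for every scale $\delta$ and every $c\in D_i(\delta)$. Then $|A_i|=\tO(k)$.

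\emph{Rounding an improvement.} Let $x\in\G$ satisfy $g(x)F'(x)\ge\mu^\star+\eta$, so that $0<g(x)\le1$. Obtain $z^\delta$ by rounding each $x_i$ up to a multiple of $\ell_i(\delta)$. For $z=z^\delta$ we have $g(x)-g(z)\le d\delta$ and $F'(z)\ge F'(x)$. Hence
\[
\Gamma(z)\le g(x)F'(z)-g(z)F(z)\le d\delta F(z)+\max\{h(z),0\}.
\]
Call $z$ a \emph{witness} if $h(z)\ge\Gamma(z)/2$. If $z=z^\delta$ is not a witness, the last display gives
\begin{equation}\label{eq:normalized}
\Gamma(z)<2d\delta F(z).
\end{equation}
This is impossible at the smallest scale, since $\Gamma\ge\eta$. If $z^1$ is a witness we are done, because $z^1\in\{0,1\}^d\subseteq A$. Otherwise, there is a scale $\delta$ such that $z^{\delta/2}$ is a witness and $z=z^\delta$ is not. Each coordinate of $z^{\delta/2}$ equals $z_i$ or $z_i-\ell_i(\delta/2)$. It therefore suffices to show that $z_i\in D_i(\delta)$ for every $i$.

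We may assume $z_i\ge8d\,\ell_i(\delta)$, which forces $\ell_i(\delta)<1$. Put $z'=z-8d\,\ell_i(\delta)e_i\in\G$ and $\zeta=F(z)-F(z')\ge0$. We have $g(z')\ge g(z)+4d\delta$ and $g(z')F(z')\le\mu^\star\le g(z)F(z)+\Gamma(z)$. Together with \eqref{eq:normalized}, these imply
\[
\zeta\ge g(z')\zeta\ge4d\delta F(z)-\Gamma(z)>\Gamma(z).
\]
Also $\Gamma(z')-\Gamma(z)=g(z)F(z)-g(z')F(z')\le g(z)\zeta\le\zeta$. Thus $\Gamma(z)+\Gamma(z')<3\zeta$. The box with $I=\{i\}$ and corners $z,z'$ has mass $\zeta$, so it is not light. Sparsity gives $W_i((z'_i,z_i])>1/2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slices}]
Fix $\omega\in A_3\times\dots\times A_d$. We construct a set $Y$ of size $\tO(N)$ that controls the points of $X_\lambda$ in this slice. The union over the $\tO(k^{d-2})$ slices then proves the lemma. We omit $\omega$ from points, and the factor $\prod_{i\ge3}[0,\omega_i]$ from boxes. Elements of $A_1$ are \emph{columns} and elements of $A_2$ are \emph{rows}.

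\emph{An exchange inequality.} For $c<c'$, $r<r'$ and $R=(c,c']\times(r,r']$, we claim that
\begin{equation}\label{eq:exchange}
\Gamma(c,r')+\Gamma(c',r)\le\Gamma(c,r)+\Gamma(c',r')+\nu(R).
\end{equation}
Indeed, since $g$ is affine,
\begin{align*}
&\Gamma(c,r')+\Gamma(c',r)-\Gamma(c,r)-\Gamma(c',r')\\
&\quad=g(c',r')\nu(R)-\alpha_1(c'-c)\bigl[F(c,r')-F(c,r)\bigr]-\alpha_2(r'-r)\bigl[F(c',r)-F(c,r)\bigr],
\end{align*}
and the right side is at most $\nu(R)$.

Let $\lambda_j=(2j+1)\lambda$. Suppose that $j<L$, that $W(R)\le1/2$, and that $\Gamma(c,r),\Gamma(c',r')\le\lambda_j$. Then $R$ is light, and \eqref{eq:exchange} gives $\nu(R)\le\sigma(4\lambda_j+\nu(R))$. Hence
\begin{equation}\label{eq:small}
\nu(R)\le8\sigma\lambda_j\le\frac{\lambda}{8L}.
\end{equation}

\emph{The tree.} Repeatedly split the ordered set of rows into halves. This gives a binary tree of depth at most $L$ whose leaves are single rows. Each node $\Sigma$ will receive a set $C_\Sigma$ of columns, and the root receives $A_1$. If $\Sigma$ has depth $j$, a point $(c,r)\in C_\Sigma\times\Sigma$ is \emph{live in $\Sigma$} when $\Gamma(c,r)\le\lambda_j$. Every point of $X_\lambda$ in the slice is live in the root.

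Let $\Sigma$ be an internal node of depth $j$, with lower half $\Sigma^-$ and upper half $\Sigma^+$. A column with live points in exactly one half is passed to that half. A column with live points in both halves is called \emph{shared}.

Write $\Sigma^\circ=(\min\Sigma,\max\Sigma]$. Scan the shared columns from left to right and cut them into \emph{blocks}: a block starting at $c_1$ takes all shared $c\ge c_1$ with $W((c_1,c]\times\Sigma^\circ)\le1/2$. The box between the starting columns of two consecutive blocks has $W$-mass above $1/2$, and these boxes are disjoint. So there are at most $1+2W([0,1]\times\Sigma^\circ)$ blocks.

\emph{The upper half.} For a shared column $c$, let $m(c)=\min_{r\in\Sigma^-}\Gamma(c,r)\le\lambda_j$. Divide each block into at most $2L$ \emph{groups} according to $\lfloor m(c)/\lambda\rfloor$. From each group, pass only its leftmost column $c_0$ to $\Sigma^+$. Let $b\in\Sigma^-$ be a row attaining $m(c_0)$.

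Consider another column $c$ of the group and a live point $(c,r)$ with $r\in\Sigma^+$. The box $(c_0,c]\times(b,r]$ satisfies \eqref{eq:small}. Since $\Gamma(c,b)\ge m(c)$, inequality \eqref{eq:exchange} yields
\[
\Gamma(c_0,r)\le\Gamma(c,r)+m(c_0)-m(c)+\frac{\lambda}{8L}\le\lambda_{j+1}.
\]
Thus $(c_0,r)$ is live in $\Sigma^+$.

Let $t$ be the highest row for which $(c,t)$ is live in $\Sigma$, and add $(c,t)$ and $(c_0,t)$ to $Y$. By the argument just given, both have $\Gamma\le\lambda_{j+1}$. The set $(c_0,c]\times(r,t]$ has nonnegative $\nu'$-mass. It lies inside $(c_0,c]\times(b,t]$, so its $\nu$-mass is at most $\lambda/(8L)$. Expanding both masses over the corners gives
\begin{equation}\label{eq:move}
h(c,r)\le h(c_0,r)+h(c,t)-h(c_0,t)+\frac{\lambda}{8L}.
\end{equation}

\emph{The lower half.} Reverse both orders. That is, form groups using $m(c)=\min_{r\in\Sigma^+}\Gamma(c,r)$, pass the rightmost column $c_0$ of each group to $\Sigma^-$, and let $b\in\Sigma^+$ attain $m(c_0)$. For each other column $c$ of the group, let $t$ be its lowest live row and add $(c,t)$ and $(c_0,t)$ to $Y$.

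For a live point $(c,r)$ with $r\in\Sigma^-$, apply \eqref{eq:exchange} and \eqref{eq:small} to $(c,c_0]\times(r,b]$. As before, $(c_0,r)$ is live in $\Sigma^-$. The set $(c,c_0]\times(t,r]$ lies inside $(c,c_0]\times(t,b]$, and expanding its masses gives \eqref{eq:move} again.

\emph{Control.} Finally, add to $Y$ the live points of every leaf. All points of $Y$ have $\Gamma\le\lambda_L\le3L\lambda$. Follow a point of $X_\lambda$ from the root to the leaf of its row. At each node, either it stays live in the child, or \eqref{eq:move} replaces it by a point in the same row that is live in the child. After at most $L$ steps we reach a point of $Y$. Hence $h(y)\le\lambda/8+(2L+1)\max_Y|h|$, which implies \eqref{eq:control}.

\emph{Size.} Let $s_j$ be the sum of $|C_\Sigma|$ over the nodes of depth $j$. An unshared column goes to at most one child, and each block sends at most $2L$ columns to each child. There are at most $|A_2|$ nodes of a given depth, and their intervals $\Sigma^\circ$ are disjoint. Therefore
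\[
s_{j+1}\le s_j+4L\bigl(|A_2|+2N/\sigma\bigr).
\]
Since $s_0=|A_1|$ and $k\le N$, every $s_j$ is $\tO(N)$. A node adds at most $4|C_\Sigma|$ points to $Y$, so $|Y|=\tO(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Call $\prod_{i=1}^d\{a_i,b_i\}$, with all $a_i<b_i$, a \emph{corner set}. We use the box theorem of \citet{Erdos}: a subset of $\{1,\dots,s\}^d$ that contains no corner set has $O(s^{d-\theta})$ elements, where $\theta=2^{1-d}$. For $d=1$ this is trivial.

Number the elements of each $A_i$ in increasing order. This identifies $A$ with a subset of $\{1,\dots,\ell\}^d$, for a power of two $\ell=\tO(k)$. A dyadic cube of indices that meets $A$ cuts out a product $P=\prod_iP_i\subseteq A$. Call the cube \emph{thin} if its hull $\prod_i(\min P_i,\max P_i]$ has $W$-mass at most $1/2$. Cubes of side $1$ are thin, so the maximal thin cubes partition $A$.

A maximal thin cube is either the whole index set or has a parent that is not thin. Distinct cubes of equal side have disjoint hulls. The number of maximal thin cubes of side $s$ is therefore at most
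\begin{equation}\label{eq:cubecount}
\min\bigl\{1+2^{d+1}N/\sigma,\ (\ell/s)^d\bigr\}=\tO\bigl(N^{\theta/d}(\ell/s)^{d-\theta}\bigr),
\end{equation}
where we bounded the minimum by a weighted geometric mean.

In each maximal thin cube, process the points of $X_\lambda$ in nondecreasing order of $y_2+\dots+y_d-y_1$. Add a point to $Y$ unless it forms a corner set with points already added from that cube. By the box theorem, a cube of side $s$ contributes $O(s^{d-\theta})$ points. Multiplying by \eqref{eq:cubecount} and summing over the $O(L)$ possible sides gives $|Y|=\tO(N^{\theta/d}k^{d-\theta})$.

It remains to check \eqref{eq:control} for a rejected point $y$. It is the last point of its corner set in our order, so $y=(a_1,b_2,\dots,b_d)$. This corner has sign $-1$ in the formula for the mass of $R=\prod_i(a_i,b_i]$, and all other corners belong to $Y\subseteq X_\lambda$. The box $R$ lies in the hull of a thin cube, so it is light, and $\nu(R)\le2^d\sigma\lambda\le\lambda/8$. Expanding $\nu'(R)-\nu(R)\ge-\lambda/8$ over the corners gives $h(y)\le\lambda/8+2^d\max_Y|h|$.
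\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Let $E$ be the event $\tau(v)=\tau$, so that $\Pr(E)\ge L^{-2}$. For a box $R$, put $\nu_S(R)=\Pr(v_t\in R\mid S)$. Its mean is $\nu(R)$. We first show that
\begin{equation}\label{eq:empty}
\Pr\bigl(\nu_S(R)=0\mid E\bigr)\ge1/2\quad\Longrightarrow\quad R\text{ is light}.
\end{equation}
The hypothesis gives $\Var(\nu_S(R))\ge\nu(R)^2/(2L^2)$. The variable $\nu_S(R)$ is the alternating sum of $F_S$ over the corners of $R$, and no corner is revealing. By the triangle inequality for standard deviations,
\[
\nu(R)\le\sqrt2L\sum_{y\text{ corner of }R}\sd\bigl(F_S(y)\bigr)\le\sigma\sum_{y\text{ corner of }R}\Gamma(y).
\]
This proves \eqref{eq:empty}. We now choose the measures of Definition~\ref{def:sparse}.

\emph{The measure $W$.} Under (A), let $W(R)=\E[\,|S\cap R|\mid E]$, which has total mass at most $N$. If $W(R)\le1/2$, Markov's inequality gives $\Pr(S\cap R=\emptyset\mid E)\ge1/2$, and \eqref{eq:empty} applies.

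Under (B), let $W=\nu/(\sigma\eta)$. Its mass is at most $N/\sigma$, because $\eta\ge\varepsilon=1/N$. If $W(R)\le1/2$, then $\nu(R)\le\sigma\eta$, so $R$ is light.

\emph{The measures $W_i$.} Suppose $k=\hat K$. On $E$, the variable $S$ determines the set $S^i$ of values occurring in coordinate $i$, and $|S^i|\le k$. Let $W_i(J)=\E[\,|S^i\cap J|\mid E]$. If $W_i((a_i,b_i])\le1/2$, Markov's inequality and \eqref{eq:empty} again show that $R$ is light.

Otherwise we are under (B) with $k=N$. Let $W_i$ be the $i$-th marginal of $W$. Then $W(R)\le W_i((a_i,b_i])$, so the required property follows from that of $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

For the stated $g$ and every $K\ge4$, \citet{BCLM} prove that every algorithm has pseudo-regret $\Omega(\min\{\sqrt{K^dT},T^{2/3}\})$ on some distribution whose marginal supports have size at most $K$. Taking $K=\lfloor\sqrt n\rfloor$ settles $d=2$. Assume from now on that $d\ge3$, and fix an even integer $m\ge2$.

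\paragraph{The Reference Instance}
Put mass $1/2$ at $\1$, and mass $1/(2dm)$ at each point $(j/m)e_i$ with $1\le i\le d$ and $1\le j\le m$. Let $s(x)=\frac1{dm}\sum_i\lfloor mx_i\rfloor$. The CDF is $F_0(x)=s(x)/2$ for $x\ne\1$. Since $0\le g(x)\le1-s(x)$, the mean reward satisfies, for all $x$,
\begin{equation}\label{eq:parabola}
\mu_0(x)\le\tfrac18-\tfrac12\bigl(s(x)-\tfrac12\bigr)^2 .
\end{equation}
The maximum $1/8$ is attained on
\[
\mathcal Z=\bigl\{z\in\{0,1/m,\dots,1\}^d:s(z)=1/2\bigr\}.
\]
Any choice of $d-1$ grid coordinates in $[\frac12,\frac12+\frac1{2d}]$ extends to a point of $\mathcal Z$. Hence $|\mathcal Z|\ge(m/(2d))^{d-1}$, and clearly $|\mathcal Z|\ge2$. Write $\Delta_0=\frac18-\mu_0$, and set
\[
\varepsilon=\min\Bigl\{(dm)^{1-d},\ \tfrac1{40}\sqrt{|\mathcal Z|/T}\Bigr\}.
\]

\paragraph{The Perturbed Instances}
For $z\in\mathcal Z$, move mass $\varepsilon$ from $\1$ to $z$. The new distribution has at most $dm+2$ support points. Its CDF is $F_0(x)+\varepsilon\1\{z\preceq x\}$ for $x\ne\1$, and the action $z$ earns $\frac18+\frac\varepsilon2$.

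Let the \emph{cell} of $z$ be the set of actions $x$ with $\lfloor mx_i\rfloor=mz_i$ for all $i$. Every action outside this cell earns at most $1/8$. This is clear if $x=\1$ or $z\not\preceq x$. In the remaining case $s(x)\ge\frac12+\frac1{dm}$, and \eqref{eq:parabola} bounds the reward by
\[
\frac18-\frac1{2(dm)^2}+\frac\varepsilon2\le\frac18 .
\]
If $N_z$ counts the plays in the cell, the pseudo-regret on instance $z$ is therefore at least $\frac\varepsilon2(T-\E_zN_z)$.

\paragraph{Testing Many Candidates Is Costly}
Suppose $x$ dominates some point of $\mathcal Z$, and let $e=dm(s(x)-\frac12)$. This is an integer in $[0,dm/2]$. A dominated point of $\mathcal Z$ is obtained by distributing $e$ downward grid steps among the coordinates, so there are at most $(e+1)^{d-1}$ such points. For $e\ge1$, using $d\ge3$ and \eqref{eq:parabola},
\[
(e+1)^{d-1}\le4e^2(dm)^{d-3}\le8(dm)^{d-1}\Delta_0(x).
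\]
Consequently, every action $x$ satisfies
\begin{equation}\label{eq:dominated}
|\{z\in\mathcal Z:z\preceq x\}|\le1+8\Delta_0(x)/\varepsilon .
\end{equation}

\paragraph{Change of Measure}
If the pseudo-regret on the reference instance is at least $\varepsilon T/8$, we use that instance. Suppose it is smaller, and let $\mathbb P_0$ and $\mathbb P_z$ be the laws of the interaction.

The feedback under instance $z$ differs from the reference only when $z\preceq x$ and $x\ne\1$. There, the two Bernoulli parameters lie in $[\frac14,\frac58]$ and differ by $\varepsilon$, so their KL divergence is at most $6\varepsilon^2$. By the chain rule and \eqref{eq:dominated},
\[
\sum_{z\in\mathcal Z}\operatorname{KL}(\mathbb P_0,\mathbb P_z)\le6\varepsilon^2\,\E_0\sum_{t=1}^T\Bigl(1+\frac{8\Delta_0(x_t)}\varepsilon\Bigr)\le12\varepsilon^2T.
\]
The cells are disjoint, so Pinsker's and Jensen's inequalities give
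\[
\frac1{|\mathcal Z|}\sum_{z\in\mathcal Z}\E_zN_z\le\frac T{|\mathcal Z|}+T\sqrt{\frac{6\varepsilon^2T}{|\mathcal Z|}}\le\frac{3T}4 .
\]
Thus some perturbed instance has pseudo-regret at least $\varepsilon T/8$. In both cases we have found an instance with at most $dm+2$ support points and pseudo-regret
\[
\Omega\bigl(\min\{T/m^{d-1},\ \sqrt{m^{d-1}T}\}\bigr).
\]

If $T\ge2^{3(d-1)}$, let $m$ be the largest even integer not exceeding $\min\{(n-2)/d,\ T^{1/(3(d-1))}\}$. Then $m^{d-1}\le T^{1/3}$, so the minimum above equals $\sqrt{m^{d-1}T}=\Omega(\min\{\sqrt{n^{d-1}T},T^{2/3}\})$. Otherwise $T$ is bounded in terms of $d$, and $m=2$ gives the claim. \qed

\end{document}
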